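\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Fila--King rate by a maximum principle]{A Maximum Principle Proof of the Fila--King Blow-up Rate in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei, Zhang and Zhou proved by inner--outer gluing that the equation $u_t=\Delta u+u^3$ in $\R^4$ has a positive global solution which concentrates as a bubble of width $1/\ln t$. We give a short, self-contained proof of their theorem, and obtain the second term in the expansion of the width. The proof uses one explicit barrier, one almost conserved integral, and shooting in one parameter.
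\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The study of the semilinear heat equation
\begin{equation*}
u_t=\Delta u+|u|^{p-1}u\quad\mbox{in }\R^n\times(0,\infty)
\end{equation*}
goes back to Fujita \cite{F}; see \cite{QS} for a general account. At the Sobolev exponent $p=\frac{n+2}{n-2}$ the positive steady states are the Aubin--Talenti bubbles. They all have the same energy, and a global solution can become unbounded by following a bubble whose width tends to zero. In bounded domains this was studied by Galaktionov and King \cite{GK}, and by Cort\'azar, del Pino and Musso \cite{CDM}, who developed a parabolic gluing method for the purpose.

In the whole space, Fila and King \cite{FK} considered positive radial data decaying like $|x|^{-\ell}$. Their matched asymptotics predict infinite time blow-up for $n=3$, $\ell>1$, and for $n=4$, $\ell>2$, with $\|u(\cdot,t)\|_\infty\sim\ln t$ in the second case. Such solutions were constructed by del Pino, Musso and Wei \cite{DMW} for $n=3$, and by Wei, Zhang and Zhou \cite{WZZ} for $n=4$. Later constructions are surveyed in \cite{HZ}. Kim \cite{K} recently showed that radial $\dot H^1$-bounded solutions in dimensions $3,4,5$ carry at most one bubble, without determining its width.

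This paper deals with the problem
\begin{equation}\label{eqn}
\begin{cases}
u_t=\Delta u+u^3&\mbox{in }\R^4\times(t_0,\infty),\\
u(\cdot,t_0)=u_0&\mbox{in }\R^4 .
\end{cases}
\end{equation}
Let $w(y)=\sqrt8\,(1+|y|^2)^{-1}$, and let $\eta$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[\frac32,\infty)$. We give a new proof of \cite[Theorem 1.1]{WZZ}, in the following slightly sharper form.

\begin{theorem}\label{thm1}
For every sufficiently large $t_0$ there is a radial $u_0>0$ with Gaussian decay such that the solution of \eqref{eqn} is positive and global, and satisfies
\begin{equation}\label{form}
u(x,t)=\eta\Big(\frac{|x|}{\sqrt t}\Big)\,\frac1{\mu(t)}\,w\Big(\frac{x}{\mu(t)}\Big)
+O\big((\ln t)^{-1}\min\{t^{-1},|x|^{-2}\}\big)
\end{equation}
in $\R^4\times[t_0,\infty)$, where
\begin{equation}\label{rate}
\frac1{\mu(t)}=\ln t+2\ln\ln t+O(1).
\end{equation}
The implied constants do not depend on $t_0$. In particular $\mu(t)=\frac1{\ln t}\big(1+O(\frac{\ln\ln t}{\ln t})\big)$, and the center of the bubble is $\xi(t)\equiv0$.
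\end{theorem}

Up to a final rescaling, the solution starts from a member of the explicit family
\begin{equation}\label{data}
u_0^\alpha(x)=e^{-\frac{|x|^2}{2t_0}}\Big[(\ln t_0)\,w(y)+\frac{\alpha}{t_0\ln t_0}\,\frac{y^2}{(1+y^2)^2}\Big],
\qquad y=|x|\ln t_0 .
\end{equation}
The same proof allows a radial tail with algebraic decay.

\begin{theorem}\label{thm2}
Let $\ell>2$ and $C_g>0$, and let $t_0$ be large depending on $\ell$ and $C_g$. Suppose that $g_0$ is smooth and radial, and that, with $r=|x|$,
\[
|g_0|+(t_0+r^2)\,r^{-1}|\partial_rg_0|\le C_g(t_0+r^2)^{-\ell/2}.
\]
Then, for some $\alpha=O(1)$, the solution of \eqref{eqn} with initial value $u_0^\alpha+g_0$ is global and satisfies \eqref{form}, where $m/\mu(t)=\ln t+2\ln\ln t+O(1)$ for a constant $m=1+O(\frac{\ln\ln t_0}{\ln t_0})$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item For any $\kappa>0$ and $\ell>2$, the choice $g_0=\kappa(t_0+r^2)^{-\ell/2}$ gives a positive solution with $|x|^\ell u_0(x)\to\kappa$ and $\|u(\cdot,t)\|_\infty\sim\ln t$, as predicted in \cite{FK}.
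\item The separate stability result \cite[Theorem 1.2]{WZZ} also admits rough and non-radial perturbations. These are not treated here.
\end{itemize}
\end{remark}

The only earlier proof of Theorem \ref{thm1} known to us is that of \cite{WZZ}. There the slow decay of the scaling mode $Z$ leads to an integro-differential equation for $\mu$. This equation is solved by successive corrections and H\"older estimates for $\mu_t$, together with an inner and an outer problem. We replace these steps by three observations.

First, we factor out the Gaussian $e^{-|x|^2/4t}$ instead of cutting off the bubble. The equation for the remainder then has a damping coefficient $2/t$, whereas the remainder only has to decay like $(t\ln t)^{-1}$. No correction of the approximate solution is needed.

Second, we estimate the Wronskian of the remainder with $Z$. This removes the term $\mu_tZ$, which is the source of the nonlocal equation. The Wronskian obeys a maximum principle away from the zero of $Z$. At that zero, contact with a barrier is excluded by the sign of the projection on the unstable mode. A single rational barrier then works on all of $\R^4$.

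Third, once the remainder is bounded, the integral of $u$ against the scaling mode is almost constant in time. It is approximately a multiple of $\mu\ln(t/\mu^2)$, and this gives the rate.

Several ingredients have precedents. The tail $|x|^{-2}e^{-|x|^2/4t}$ appears in the first correction of \cite{WZZ}, and Gaussian weights are classical in self-similar variables \cite{EK}. The Wronskian is the Darboux factor of the linearized operator. For the harmonic map flow, whose scaling mode has no zero, this factor is used in energy estimates in \cite{RS}. Maximum principles for first order auxiliary functions are familiar from \cite{FM}, and barriers give grow-up rates in the supercritical case \cite{FWY}. Refining the law of the scale by a projection on the scaling mode is standard in modulation analysis \cite{RS,S,K}. The shooting argument is Wa\.zewski's principle, used as in \cite{BK,MZ}. We use no result of these papers. The proof relies only on standard facts about the heat equation and on the existence of a ground state for a Schr\"odinger operator.

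\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item All functions are radial. We write $r=|x|$, and $y\ge0$ is the rescaled radius. A function of $y$ is called smooth if it is smooth as a radial function on $\R^4$. A prime denotes $\partial_y$, and $\langle f,g\rangle=\int_0^\infty fg\,y^3dy$.
\item We choose a large constant $A$, then $K\gg A$, and finally $t_0$ large depending on $K$. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ are absolute. A subscript $K$ means that they may depend on $A$ and $K$, but not on $t_0$.
\item We set $q=(1+y^2)^{-1}$, so that $w=\sqrt8\,q$, and
\[
\|h\|_k=\sup_{y>0}\,q^{-k}\big(|h|+(y+y^{-1})|h'|\big).
\]
Then $\|q\|_1=3$ and $\|gh\|_{j+k}\le\|g\|_j\|h\|_k$.
\end{itemize}

\section{Approximate solution and the equation for the remainder}\label{sec-app}

\subsection{The linearized operator}
Put
\[
L=\Delta+3w^2=\Delta+24q^2,\qquad Z=\frac{w+yw'}{\sqrt8}=(1-y^2)q^2=2q^2-q,
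\]
and define the normalized Wronskian
\begin{equation}\label{D}
\D h=\frac{Zh'-Z'h}{2yq^2}=\frac{1-y^2}{2y}\,h'+(4q-1)h .
\end{equation}
The operator $\D$ maps smooth functions to smooth functions. Direct computation gives $LZ=\D Z=0$ and
\begin{gather}
|\D h|\le3q^k\|h\|_k,\qquad \D(yh')=y(\D h)'+y^{-1}h'+8y^2q^2h,\label{comm}\\
Lq^k=4k(k-1)q^{k+1}+\big(24-4k(k+1)\big)q^{k+2},\qquad
\D q^k=(k-1)q^k+(4-2k)q^{k+1}.\label{powers}
\end{gather}
For $k>2$ we have $\langle q^k,1\rangle=\frac1{2(k-1)(k-2)}$. Hence
\begin{equation}\label{ints}
\langle q^3,Z\rangle=0,\qquad
\frac{\langle Lq^3,q^3\rangle}{\langle q^3,q^3\rangle}=\frac{24(\frac1{60}-\frac1{84})}{\frac1{40}}=\frac{32}7 .
\end{equation}
The essential spectrum of $L$ in $L^2(\R^4)$ is $(-\infty,0]$. So the top of its spectrum is an eigenvalue $\gamma_0\ge\frac{32}7$, with a positive, radial, exponentially decaying eigenfunction $Z_0$; see \cite[Chapter XIII]{ReS}. Since $LZ=0$, we have $\langle Z,Z_0\rangle=0$.

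\subsection{The remainder}
Let $u$ be the maximal solution of \eqref{eqn} with initial value \eqref{data}, where $|\alpha|\le t_0$. It is positive, radial and smooth, and it can be continued as long as it stays bounded. On compact time intervals it depends continuously on $\alpha$, in $L^\infty$ and in $C^2_{\rm loc}$. Define $\mu$ and $\phi$ by
\begin{equation}\label{ansatz}
\mu(t)=\frac{\sqrt8}{u(0,t)},\qquad
u=G\,\big(\mu^{-1}w(y)+\phi(y,t)\big),\qquad G=e^{-\frac{r^2}{4t}},\quad y=\frac r\mu .
\end{equation}
Thus $\phi(0,t)=0$ and $\mu(t_0)=1/\ln t_0$.

On a compact time interval, $u$ and $|\nabla u|$ are subsolutions of $\partial_t-\Delta-3\sup u^2$. By comparison, they are bounded there by a multiple of $e^{-r^2/(4t-2t_0)}$, which decays faster than $G$. Therefore
\begin{equation}\label{infty}
|\phi|+y|\phi'|+|\D\phi|\to0\quad\mbox{as }y\to\infty,\mbox{ locally uniformly in }(t,\alpha).
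\end{equation}

The function $f=u/G$ solves $f_t=\Delta f-t^{-1}(rf_r+2f)+G^2f^3$. Set
\[
\ve=\mu^2/t,\qquad b=\mu\mu_t-\ve .
\]
Substituting \eqref{ansatz} and using $\Delta w=-w^3$, we obtain
\begin{equation}\label{phi}
\PP\phi:=\mu^2\phi_t-L\phi-by\phi'+2\ve\phi=\sqrt8\,\mu_tZ+E+N,
\end{equation}
where
\[
E=\mu^{-1}\big[(G^2-1)w^3-\ve(2w+yw')\big],\qquad
N=3(G^2-1)w^2\phi+G^2(3\mu w\phi^2+\mu^2\phi^3).
\]
Suppose that $\ve\le1$. Since $G=e^{-\ve y^2/4}$, we have
\begin{equation}\label{G}
\|G^j-1\|_{-1}\lesssim\ve,\qquad\|G^j\|_0\lesssim1,\qquad\|G^j\|_1\lesssim\ve^{-1}\qquad(j=1,2).
\end{equation}
Together with $2w+yw'=2\sqrt8\,q^2$, this gives
\begin{equation}\label{EN}
\|E\|_2\lesssim\mu/t,\qquad
\|N\|_1\lesssim\ve\|\phi\|_0+\mu\|\phi\|_0^2+t\|\phi\|_0^3 .
\end{equation}

\section{The trapping region and estimates for the remainder}\label{sec-trap}

Our barrier is
\[
\Phi=11q^2-2 .
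\]
The linear theory that we need is contained in the next proposition, which is proved in Section \ref{sec-lin}.

\begin{prop}\label{lin}
Let $h$ be smooth and bounded.
\begin{itemize}
\item[(i)] We have $\frac12\le\D\Phi\le5$, $\ \D L\Phi\le-4q^2$, and $\langle\Phi,Z_0\rangle>0$.
\item[(ii)] If $\langle h,Z_0\rangle>0$, $\D h\ge0$ on $[0,\infty)$, and $\D h(y_1)=0$ for some $y_1\ge0$, then $\D Lh(y_1)\ge0$.
\item[(iii)] If $h(0)=0$, $|\D h|\le1$ and $|\langle h,Z_0\rangle|\le1$, then $\sup|h|+|\Delta h(0)|\lesssim1$, and $(y+y^{-1})|h'|\lesssim1$ for $y\notin[\frac12,2]$.
\end{itemize}
\end{prop}

Set
\[
\theta(t)=\frac1{t\ln t},\qquad a(t)=\frac{\langle\phi(\cdot,t),Z_0\rangle}{\theta(t)} .
\]
We say that $u$ is \emph{trapped} on a time interval if it exists there and satisfies
\begin{gather}
\tfrac12\le\mu\ln t\le2,\label{T1}\\
\sup_{y\ge0}\frac{|\D\phi|}{\D\Phi}\le K\theta,\label{T2}\\
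|a|\le A.\label{T3}
\end{gather}
By \eqref{infty}, these three quantities are continuous in $(t,\alpha)$, and the supremum in \eqref{T2} is attained. Under \eqref{T1} we have $\mu/t\sim\theta$ and $\ve\sim\mu\theta\sim t\theta^2$, and $\ve$ is small for large $t_0$.

At $t=t_0$,
\[
\phi=\mu^{-1}(G-1)w+\alpha\theta\,Gy^2q^2 .
\]
By \eqref{G}, $a(t_0)=c_0+c_1\alpha$ with $|c_0|\lesssim1$ and $c_1=\langle Gy^2q^2,Z_0\rangle\sim1$. Hence there is a compact interval $I$, on which $|\alpha|\lesssim A$, that is mapped onto $[-A,A]$ by $\alpha\mapsto a(t_0)$. From now on $\alpha\in I$. Then
\begin{equation}\label{init}
\|\phi(\cdot,t_0)\|_0\lesssim A\theta(t_0).
\end{equation}
Since $K\gg A$, the solution is trapped at $t=t_0$, and \eqref{T2} is strict there.

\begin{lemma}\label{lem-bd}
If $u$ is trapped on $[t_0,T]$, then on this interval
\[
\|\phi\|_0+|\mu_t|\lesssim_K\theta,\qquad |b|\lesssim_K\ve,\qquad
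\|E\|_2\lesssim\theta,\qquad\|N\|_1\lesssim_K\ve\theta .
\]
\end{lemma}

\begin{proof}
By \eqref{EN} it suffices to prove the first estimate. Proposition \ref{lin}(iii) gives $|\phi|+|\Delta\phi(0,t)|\lesssim_K\theta$, as well as the required bound on $\phi'$ for $y\notin[\frac12,2]$. In particular $|E|+|N|\lesssim_K\theta$ pointwise. At $y=0$, equation \eqref{phi} reads $-\Delta\phi=\sqrt8\,\mu_t+E+N$. So $|\mu_t|\lesssim_K\theta$.

It remains to bound $\phi'$ on $[\frac12,2]$. The function $V(x,t)=G\,\phi(r/\mu,t)$ satisfies
\[
|V|\lesssim_K\theta,\qquad |V_t-\Delta_xV|=\mu^{-2}G\,|\PP\phi+3w^2\phi|\lesssim_K\mu^{-2}\theta .
\]
By \eqref{init}, also $|\nabla V|\lesssim_K\theta/\mu$ at $t=t_0$. Apply Duhamel's formula from the time $\max\{t_0,t-\mu(t)^2\}$ to the time $t$, using $\|\nabla e^{\tau\Delta}g\|_\infty\lesssim\min\{\tau^{-1/2}\|g\|_\infty,\|\nabla g\|_\infty\}$. On this interval $\mu$ and $\theta$ vary by bounded factors, so $|\nabla V(\cdot,t)|\lesssim_K\theta/\mu$. Thus $\phi'=\mu V_r/G+\frac12\ve y\phi=O_K(\theta)$ for $y\le2$.
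\end{proof}

The constant in the bound for $E$ does not depend on $K$. This is what allows us to improve \eqref{T2}.

\begin{prop}\label{prop-max}
If $u$ is trapped on $[t_0,T]$, then \eqref{T2} is strict on $[t_0,T]$.
\end{prop}

\begin{proof}
Suppose that equality holds at a time $t_1\in(t_0,T]$. Then there are $y_1\ge0$ and $\sigma=\pm1$ such that $h=K\theta\Phi-\sigma\phi$ satisfies
\[
\D h\ge0\ \mbox{ on }[0,\infty)\times[t_0,t_1],\qquad\D h(y_1,t_1)=0 .
\]
At $(y_1,t_1)$ we have $\partial_t\D h\le0$ and $(\D h)'=0$; if $y_1=0$, the latter holds by symmetry. Moreover $\langle h,Z_0\rangle\ge(K\langle\Phi,Z_0\rangle-A)\theta>0$, so $\D Lh\ge0$ at this point by Proposition \ref{lin}(ii). From \eqref{comm} and Lemma \ref{lem-bd} we get
\begin{equation}\label{upper}
\D\PP h\le8|b|\,q\,\|h\|_0\le C_K\,\ve\theta q\qquad\mbox{at }(y_1,t_1).
\end{equation}
On the other hand, $\mu^2\theta_t=-\ve\theta(1+\frac1{\ln t})$, and so \eqref{phi} gives
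\[
\PP h=K\theta\Big[-L\Phi+\ve\Big(1-\frac1{\ln t}\Big)\Phi-by\Phi'\Big]-\sigma\big(\sqrt8\,\mu_tZ+E+N\big).
\]
Apply $\D$, and recall that $\D Z=0$. By Proposition \ref{lin}(i), \eqref{comm} and Lemma \ref{lem-bd},
\[
\D\PP h\ge K\theta\big(4q^2+\tfrac14\ve\big)-C\theta q^2-C_K\,\ve\theta q,
\]
with $C$ absolute. For $K\ge\max\{C,4\}$, comparison with \eqref{upper} yields
\[
q^2+\ve\le2C_K\,\ve q\le C_K\sqrt\ve\,(q^2+\ve)\qquad\mbox{at }(y_1,t_1).
\]
This is impossible for large $t_0$.
\end{proof}

\section{The equation for $\mu$}\label{sec-mu}

\begin{prop}\label{prop-mu}
If $u$ is trapped on $[t_0,T]$, then the function $M(t)$ defined in \eqref{Mdef} below satisfies
\begin{equation}\label{M}
M=\mu\ln\frac t{\mu^2}+O_K(\mu),\qquad|M_t|\lesssim_Kt^{-2}.
\end{equation}
Consequently $M$ and $\mu\ln t$ are both $1+O_K(\frac{\ln\ln t_0}{\ln t_0})$, and \eqref{T1} is strict on $[t_0,T]$.
\end{prop}

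\begin{proof}
In this proof $\int$ denotes integration over $(0,\infty)$ against $r^3dr$. Put
\[
W=\mu^{-1}w(y)=\frac{\sqrt8\,\mu}{\mu^2+r^2},\qquad
\zeta=-\mu^{-2}Z(y)=\frac{r^2-\mu^2}{(\mu^2+r^2)^2}.
\]
Then $\Delta\zeta=-3W^2\zeta$, and $\int W^3\zeta=0$ by \eqref{ints}. Also $W|\zeta|+|\partial_\mu\zeta|\lesssim\mu(\mu^2+r^2)^{-2}$. By scaling, $c_*=\int W\partial_\mu\zeta$ does not depend on $\mu$. Define
\begin{equation}\label{Mdef}
\sqrt2\,M=\int u\zeta-c_*\mu .
\end{equation}
Since $(y^2-1)q^3y^3=y^{-1}+O(y^{-3})$ for $y\ge1$,
\[
\int GW\zeta=\sqrt8\,\mu\,\big\langle e^{-\ve y^2/4},(y^2-1)q^3\big\rangle=\sqrt2\,\mu\ln\frac1\ve+O(\mu).
\]
Further, $|\int G\phi\zeta|\lesssim_K\theta\int Gr^{-2}=2t\theta\lesssim\mu$. This proves the first part of \eqref{M}.

By Lemma \ref{lem-bd},
\[
|u-W|\le(1-G)W+G|\phi|\lesssim_K\frac{\mu}{t+r^2},
\]
and in particular $u\lesssim_KW$. We differentiate \eqref{Mdef} and integrate by parts, which the Gaussian decay of $u$ permits. Since $u^3-3W^2u+2W^3=(u-W)^2(u+2W)$, we find
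\[
\sqrt2\,M_t=\int(u-W)^2(u+2W)\zeta+\mu_t\int(u-W)\,\partial_\mu\zeta .
\]
As $|\mu_t|\lesssim_K\mu/t$, it follows that
\[
|M_t|\lesssim_K\frac{\mu^3}t\int\frac1{(t+r^2)(\mu^2+r^2)^2}
\lesssim\frac{\mu^3}{t^2}\ln\frac t{\mu^2}\lesssim t^{-2}.
\]
Finally, \eqref{M} and \eqref{T1} give $\mu\ln t=M(t)+O_K(\frac{\ln\ln t}{\ln t})$ and $M(t)=M(t_0)+O_K(t_0^{-1})$. The last assertion follows because $\mu(t_0)\ln t_0=1$.
\end{proof}

\section{Choosing the initial value: proof of Theorem \ref{thm1}}\label{sec-shoot}

Pair \eqref{phi} with $Z_0$. While $u$ is trapped, Lemma \ref{lem-bd} and $\langle Z,Z_0\rangle=0$ give
\[
\mu^2a_t=\gamma_0a+O(1)+O_K(\ve).
\]
The term $O(1)$ comes from $E$, and its bound is absolute. We may therefore fix $A$ so that, for large $t_0$, a trapped solution satisfies
\begin{equation}\label{out}
a\,a_t>0\quad\mbox{whenever }|a|=A .
\end{equation}

We claim that for some $\alpha\in I$ the solution is trapped on $[t_0,\infty)$. Suppose not, and let $T(\alpha)<\infty$ be the supremum of the times $T$ such that $u$ is trapped on $[t_0,T]$. By Lemma \ref{lem-bd}, $u$ is bounded up to $T(\alpha)$. So it exists beyond $T(\alpha)$, and it is trapped on $[t_0,T(\alpha)]$. By Propositions \ref{prop-max} and \ref{prop-mu}, the inequalities \eqref{T1} and \eqref{T2} are strict on this interval. Hence $a(T(\alpha))=\sigma(\alpha)A$ with $\sigma(\alpha)=\pm1$.

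By \eqref{out}, $|a|<A$ before $T(\alpha)$, and for small $\delta>0$ we have
\[
\sigma(\alpha)\,a>-A\ \mbox{ on }[t_0,T(\alpha)+\delta],\qquad\sigma(\alpha)\,a(T(\alpha)+\delta)>A .
\]
These two inequalities persist for nearby parameters, so the corresponding solutions leave the region with the same sign. Thus $\sigma$ is locally constant on $I$. But at the endpoints of $I$ we have $T(\alpha)=t_0$, and $\sigma$ takes opposite values there. This contradiction proves the claim.

Take such an $\alpha$. The constant $K$ is now fixed, and we drop it from the notation. By Proposition \ref{prop-mu}, $M(t)=m+O(t^{-1})$ for a constant $m=1+O(\frac{\ln\ln t_0}{\ln t_0})$. Dividing the first part of \eqref{M} by $\mu$, and using \eqref{T1} and Lemma \ref{lem-bd}, we obtain
\begin{equation}\label{final}
\frac m\mu=\ln t+2\ln\ln t+O(1),\qquad u=G\,\big(W+O(\theta)\big).
\end{equation}
Now replace $u$ by the solution $m\,u(mx,m^2t)$, which is defined for $t\ge t_0/m^2$. This leaves $G$ unchanged and replaces $\mu(t)$ by $\mu(m^2t)/m$. So \eqref{final} holds with $m=1$, which gives \eqref{rate}. Formula \eqref{form} follows from
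\[
|G-\eta(r/\sqrt t)|\,W\lesssim\min\{r^2/t,1\}\,\mu r^{-2},\qquad
G\theta\lesssim(\ln t)^{-1}\min\{t^{-1},r^{-2}\}.
\]
The solution is positive, and by \eqref{final} it has Gaussian decay at every time. Hence every sufficiently large time can serve as the initial time, with the same constants. \qed

\section{Radial perturbations: proof of Theorem \ref{thm2}}

We may assume that $2<\ell<4$. Let $\psi$ solve \eqref{eqn} with initial value $g_0$. Then $\psi$ solves the heat equation with potential $\psi^2$ in $\R^4$, and $\psi_r/r$ solves the heat equation with potential $3\psi^2$ in $\R^6$. For $0<k<n$, the heat flow of $|x|^{-k}$ in $\R^n$ is comparable to $(t+r^2)^{-k/2}$. So, as long as $\int_{t_0}^t\|\psi\|_\infty^2\,ds\le1$, comparison gives
\begin{equation}\label{psi}
|\psi|+(t+r^2)\,r^{-1}|\psi_r|\le C(\ell,C_g)\,(t+r^2)^{-\ell/2}.
\end{equation}
For large $t_0$ this keeps the integral below $\frac12$. Hence $\psi$ is global and \eqref{psi} holds for all $t\ge t_0$. Under \eqref{T1}, and again for large $t_0$, it follows that $|\psi|\le\mu/(t+r^2)$ and, in the variable $y$, that $\|\psi\|_0+\ve\|\psi\|_1\le\theta$.

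Let $u$ have initial value $u_0^\alpha+g_0$. Then $v=u-\psi$ solves
\[
v_t=\Delta v+v^3+3v^2\psi+3v\psi^2,\qquad v(\cdot,t_0)=u_0^\alpha .
\]
We apply Sections \ref{sec-app}--\ref{sec-shoot} to $v$ in place of $u$. Since $\psi$ and $\nabla\psi$ are bounded, $v$ is positive and \eqref{infty} holds as before. There are two changes.

First, $E$ and $N$ in \eqref{phi} acquire the terms
\[
\tilde E=3Gw^2\psi,\qquad
\tilde N=3G(2\mu w\phi+\mu^2\phi^2)\psi+3(\mu w+\mu^2\phi)\psi^2 .
\]
They are $O_K(\theta)$ pointwise as soon as $|\phi|\lesssim_K\theta$, so the first estimate of Lemma \ref{lem-bd} is unaffected. Then $\|\tilde E\|_2\lesssim\theta$ and $\|\tilde N\|_1\lesssim_K\mu\theta^2+t\theta^3\sim\ve\theta$. Thus the whole lemma holds, and with it Proposition \ref{prop-max} and \eqref{out}.

Second, $\sqrt2\,M_t$ acquires the term $\int_0^\infty(3v^2\psi+3v\psi^2)\zeta\,r^3dr$. We have $v+|\psi|\lesssim_KW$ and $\int_0^\infty W^2|\zeta|\,r^3dr\lesssim1$, so this term is at most $C(K,\ell,C_g)\,t^{-\ell/2}$ in absolute value. Its integral over $[t,\infty)$ is $O(1/\ln t)$ for large $t_0$, because $\ell>2$. So the last assertion of Proposition \ref{prop-mu} still holds.

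Consequently $v$ is global and satisfies \eqref{final} for some $\alpha\in I$. Since $|\psi|\le\mu/(t+r^2)$, the solution $u=v+\psi$ satisfies \eqref{form}. \qed

\section{Linear theory for the Wronskian: proof of Proposition \ref{lin}}\label{sec-lin}

By \eqref{D} and $LZ=0$, every smooth $h$ satisfies
\begin{equation}\label{wr}
\Big(\frac hZ\Big)'=\frac{2yq^2}{Z^2}\,\D h\quad(y\ne1),\qquad
\big(2y^4q^2\,\D h\big)'=y^3Z\,Lh .
\end{equation}

\subsection{The barrier}
By \eqref{powers}, $\D\Phi=11q^2-8q+2$, which lies in $[\frac6{11},5]$. Also $L\Phi=88q^3-48q^2$, and so
\[
\D L\Phi=q^2\big(176\,q(1-q)-48\big)\le-4q^2 .
\]
From $L1=24q^2$ we get $\gamma_0\langle1,Z_0\rangle=24\langle q^2,Z_0\rangle$. Since $\gamma_0\ge\frac{32}7$,
\[
\langle\Phi,Z_0\rangle=\Big(11-\frac{48}{\gamma_0}\Big)\langle q^2,Z_0\rangle\ge\tfrac12\langle q^2,Z_0\rangle>0 .
\]
This proves (i).

\subsection{The maximum principle}
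Let $h$ be as in (ii). We first show that $y_1\neq1$. Otherwise $h(1)=\D h(1)=0$. Since the zero of $Z$ at $y=1$ is simple, $h/Z$ is then smooth on $[0,\infty)$, and it is nondecreasing by \eqref{wr}. Let $c$ be its value at $1$. As $Z>0$ on $[0,1)$ and $Z<0$ on $(1,\infty)$,
\[
h-cZ=\Big(\frac hZ-c\Big)Z\le0\quad\mbox{on }[0,\infty).
\]
Hence $\langle h,Z_0\rangle=\langle h-cZ,Z_0\rangle\le0$, contrary to the hypothesis.

So $g=Lh/Z$ is smooth near $y_1$. Put $F=2y^4q^2\,\D h\ge0$. By \eqref{wr},
\[
F'=y^3Z^2g,\qquad\D Lh=\frac{Z^2}{2q^2}\,\frac{g'}y .
\]
If $y_1>0$, then $F$ has an interior minimum at $y_1$. So $g(y_1)=0$ and $g'(y_1)\ge0$, as required. If $y_1=0$, then $F=o(y^4)$ forces $g(0)=0$. Since $g$ is even, $F=\frac1{12}g''(0)y^6+O(y^8)$, and so $\D Lh(0)=\frac12g''(0)\ge0$. This proves (ii).

\subsection{Recovering a function from its Wronskian}
Let $h$ be as in (iii). By \eqref{wr},
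\[
\Big|\Big(\frac hZ\Big)'\Big|\le\frac{2y(1+y^2)^2}{(1-y^2)^2}.
\]
Integrating from $0$ gives $|h/Z|\le4y^2/(1-y^2)$ on $[0,1)$. So $|h|\le4y^2$ there, and $|\Delta h(0)|\le32$.

Integrating from $2$ gives $|h/Z-c|\lesssim y^2+(y-1)^{-1}$ on $(1,\infty)$, where $c=h(2)/Z(2)$. So $|h-cZ|\lesssim1$ there. It follows that
\[
c\int_1^\infty ZZ_0\,y^3dy=\langle h,Z_0\rangle+O(1)=O(1).
\]
The integral is a negative absolute constant. Hence $|c|\lesssim1$ and $\sup|h|\lesssim1$.

Finally, \eqref{D} now gives $|1-y^2|\,y^{-1}|h'|\lesssim1$, which is the stated bound on $h'$ outside $[\frac12,2]$. This proves (iii). \qed

\end{document}
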